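\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\D}{\mathscr D}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A Short Proof of Well-Posedness for Degenerate SDEs
in Hilbert Spaces with Rough Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Wang and Zhang on degenerate stochastic
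evolution equations whose drift is H\"older continuous of order greater than
$\frac23$ in the noiseless variable and Dini continuous in the noisy one.
The equation is not transformed. Pathwise uniqueness follows from a first order
estimate on conditional expectations and the orthogonality of martingale
differences. The same argument yields their finite-dimensional refinement and
extends its continuity condition to Hilbert spaces.
\end{abstract}

\section{Introduction}

Let $\HH_1,\HH_2,\HH_3$ be real separable Hilbert spaces and put
$\HH=\HH_1\times\HH_2$. We write $|\cdot|$ for Hilbert norms, $\|\cdot\|$ for
operator norms and $\|\cdot\|_2$ for the norm of $L^2(\PP)$. Let $W$ be a
cylindrical Brownian motion on $\HH_3$ with respect to a filtration $(\F_t)$
satisfying the usual conditions, for instance its augmented natural filtration.
We study the system
\begin{equation}\label{eq}
\begin{cases}
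\dd X_t=\{A_1X_t+BY_t\}\,\dd t,\\
\dd Y_t=\{A_2Y_t+b_t(X_t,Y_t)\}\,\dd t+\sigma_t\,\dd W_t.
\end{cases}
\end{equation}
Here $A_i$ generates a strongly continuous semigroup on $\HH_i$, and
$B:\HH_2\to\HH_1$ and $\sigma_t:\HH_3\to\HH_2$ are bounded linear operators.
The maps $\sigma$ and $b:[0,\infty)\times\HH\to\HH_2$ are measurable, and
$\|\sigma_t\|+|b_t(0)|$ is locally bounded in $t$.

\begin{defn}\label{def}
Let $\zeta>0$ be a stopping time. A mild solution of \eqref{eq} with life time
$\zeta$ is a continuous adapted process $Z_t=(X_t,Y_t)$, $t<\zeta$, for which,
almost surely,
\begin{align*}
X_t&=\e^{tA_1}X_0+\int_0^t\e^{(t-s)A_1}BY_s\,\dd s,\\
Y_t&=\e^{tA_2}Y_0+\int_0^t\e^{(t-s)A_2}\{b_s(Z_s)\,\dd s+\sigma_s\,\dd W_s\},
\qquad t<\zeta,
\end{align*}
and $\limsup_{t\uparrow\zeta}|Z_t|=\infty$ on $\{\zeta<\infty\}$.
\end{defn}

Our aim is a simpler proof of the existence and uniqueness theorem of Wang and
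Zhang \cite{WZ} for \eqref{eq}. Their proof uses the change of variables of
Zvonkin and Veretennikov \cite{Z,V}, which was carried to Hilbert spaces in
\cite{DF} and to Dini drifts in \cite{W}. One solves a Kolmogorov equation,
bounds second derivatives of its solution by successive improvements of a
H\"older exponent, and justifies It\^o's formula by a double approximation.

We work instead with the difference of two solutions $Z,\tilde Z$, in two steps.
First, Duhamel's formula gives
\begin{equation}\label{idea}
\big\|\E[b_t(Z_t)-b_t(\tilde Z_t)\,|\,\F_{t-h}]\big\|_2
\le C\,\frac{\psi(\sqrt h)}{\sqrt h}\,\|Z_{t-h}-\tilde Z_{t-h}\|_2,
\qquad \psi(\eps)=\eps^{3\alpha-2}+\phi(\eps),
\end{equation}
where $\alpha$ is the H\"older exponent of $b$ in $x$ and $\phi$ is its modulus
of continuity in $y$. Second, we split $b_t(Z_t)-b_t(\tilde Z_t)$ into martingale
differences at the lags $h=4^{-k}$. By orthogonality, integration in time
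multiplies the piece at lag $h$ by $\sqrt h$, and this cancels the singularity in
\eqref{idea}. What remains is the series $\sum_k\psi(2^{-k})$. It converges
exactly when $\alpha>\frac23$ and $\phi$ satisfies Dini's condition, and then
Gronwall's inequality gives $Z=\tilde Z$.

The linear part is subject to the following conditions.
\begin{enumerate}
\item[\bf(H1)] Each $\sigma_t\sigma_t^*$ is invertible, and
$t\mapsto\|(\sigma_t\sigma_t^*)^{-1}\|$ is locally bounded.
\item[\bf(H2)] $BB^*$ is invertible, and there is a bounded operator $A_0$ on
$\HH_1$ such that $B\e^{tA_2}=\e^{tA_1}\e^{tA_0}B$ for $t\ge0$.
\item[\bf(H3)] $\|\e^{tA_2}\|\le1$ for $t\ge0$, and
$\int_0^1t^{-\delta}\|\e^{tA_2}\|_{HS}^2\,\dd t<\infty$ for some $\delta\in(0,1)$.
\end{enumerate}
Let $\D$ be the class of increasing functions $\phi:[0,\infty)\to[0,\infty)$ with
\begin{equation}\label{D}
\int_0^1\frac{\dd\eps}{\eps L_\phi(\eps)^2}=\infty,\qquad\text{where}\quad
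L_\phi(\eps):=1+\int_\eps^1\frac{\phi(s)}s\,\dd s .
\end{equation}
Condition \eqref{D} forces $\phi(0+)=0$. It holds under Dini's condition, which
says that $L_\phi$ is bounded.

\begin{thm}\label{T1}
Assume {\bf(H1)}--{\bf(H3)}.
\begin{enumerate}
\item[$(1)$] Suppose that to each $n\ge1$ there correspond $K_n>0$,
$\alpha_n\in(\frac23,1)$ and $\phi_n\in\D$ with
\begin{equation}\label{loc}
|b_t(x,y)-b_t(x',y')|\le K_n|x-x'|^{\alpha_n}+\phi_n(|y-y'|)
\end{equation}
whenever $t,|(x,y)|,|(x',y')|\le n$. Then from every point of $\HH$ there starts
exactly one mild solution of \eqref{eq} with life time $\zeta$. It is adapted to
the augmented filtration of $W$.
\item[$(2)$] Suppose in addition that
\begin{equation}\label{gr}
\la b_t(x,y+y'),y\ra\le\ell_t(|x|^2+|y|^2)+q_t(|y'|),
\qquad t\ge0,\ x\in\HH_1,\ y,y'\in\HH_2,
\end{equation}
where $\ell,q:[0,\infty)^2\to(0,\infty)$ are increasing and
$\int_1^\infty\dd u/\ell_t(u)=\infty$ for every $t$. Then $\zeta=\infty$ a.s.
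\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{WZ}. There $-A_2$ is self-adjoint with
eigenvalues $\lambda_i>0$ such that $\sum_i\lambda_i^{\delta-1}<\infty$, which
implies {\bf(H3)} because
$\int_0^\infty t^{-\delta}\e^{-2\lambda t}\,\dd t=c_\delta\lambda^{\delta-1}$.
Three further assumptions of that theorem are not needed here: the compatibility
of $A_1$ and $B$ with finite-dimensional projections, the concavity of
$\phi_n^2$, and Dini's condition, which is relaxed to \eqref{D}. In \cite{WZ},
condition \eqref{D} was reached in finite dimensions only.

\paragraph{Example 1.1.} Let $\Delta$ be the Dirichlet Laplacian on $(0,1)$ and
let $\dot W$ be space-time white noise. Consider
$$(\partial_t-\Delta)^2u=F\big(u,(\partial_t-\Delta)u\big)+\dot W,$$
where $F:\R^2\to\R$ is bounded, H\"older continuous of order $\frac34$ in its
first argument, and has the modulus $\phi(s)=\{\log(\e^2+s^{-1})\}^{-1/2}$ in its
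second. This is \eqref{eq} with $\HH_i=L^2(0,1)$, $A_1=A_2=\Delta$ and
$B=\sigma_t=I$. Since $\phi^2$ is concave, Jensen's inequality gives \eqref{loc}.
The function $\phi$ belongs to $\D$, although it fails Dini's condition. So
Theorem \ref{T1} provides a unique global solution.

\medskip
In finite dimensions we also recover \cite[Theorem 1.2]{WZ}.

\begin{thm}\label{T2}
Let $\HH_1=\R^m$, $\HH_2=\R^d$ and $A_2=0$. Assume {\bf(H1)}, the invertibility
of $BB^*$, and the hypothesis on $b$ in Theorem \ref{T1}$(1)$.
\begin{enumerate}
\item[$(1)$] From every point there starts exactly one solution of \eqref{eq}
with life time $\zeta$.
\item[$(2)$] If $\la b_t(x,y),y\ra\le\ell_t(|x|^2+|y|^2)$ for all $t,x,y$, with
$\ell$ as in Theorem \ref{T1}$(2)$, then $\zeta=\infty$ a.s.
\end{enumerate}
\end{thm}

Several later works are related to ours. Degenerate equations in Hilbert spaces
with H\"older drifts are treated in \cite{AB} by a Kolmogorov equation and
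finite-dimensional approximation. For the finite-dimensional kinetic equation,
where more is known, see \cite{C,WZ2,CH}. Closest in method are two papers on
equations with noise in every component. Anzeletti, Butkovsky, Gerencs\'er and
Shaposhnikov \cite{ABGS} avoid the Kolmogorov equation for H\"older drifts by
combining L\^e's stochastic sewing \cite{L} with Gaussian estimates and
Lasry--Lions approximation. Lu, Yang and Li \cite{LYL} treat Dini drifts by
smoothing the coefficient at a scale that depends on the time lag. Here
\eqref{idea} is proved for the solutions themselves, so there is no approximating
germ to be sewn, and the uniqueness estimate is applied to $b$ as it stands.

The individual tools are known. Lemma \ref{Bis} is a variant of the derivative
formulas of \cite{GW} and \cite[Theorem 2.1]{WZ}, and Lemma \ref{Duh} is the
classical perturbation formula. The decomposition over lags is the mixingale
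technique of McLeish \cite{M}, and a similar splitting underlies \cite{L}. The
truncation and non-explosion arguments follow \cite{W,WZ}. All of these are proved
below. Apart from elementary stochastic calculus and Girsanov's theorem, we quote
only the continuity of stochastic convolutions and the Yamada--Watanabe theorem.

The paper is arranged as follows. Section 2 estimates the first derivative of the
linear semigroup. Section 3 deduces \eqref{idea}, and Section 4 deduces pathwise
uniqueness. The proofs of the two theorems are completed in Section 5.

\section{First order estimates on $P^0_{s,t}$}

In Sections 2--4 we assume {\bf(H1)}--{\bf(H3)} and fix $T>0$,
$\alpha\in(\frac23,1)$ and $\phi\in\D$. For $v=(v_1,v_2)\in\HH$ and
$f:\HH\to\HH_2$, set
$$\omega(v)=|v|^\alpha+\phi(|v_2|),\qquad
\|f\|_\omega=\sup_z|f(z)|+\sup_{z,\,v\ne0}\frac{|f(z+v)-f(z)|}{\omega(v)} .$$
In these three sections we also assume that
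\begin{equation}\label{glob}
\sup_{t\le T}\|b_t\|_\omega<\infty .
\end{equation}
All times lie in $[0,T]$. The constants $C$ depend only on $T$, $\alpha$, the
bound in \eqref{glob} and the linear part of the equation.

Identify $y\in\HH_2$ with $(0,y)\in\HH$. The linear part generates the semigroup
$$S_t(x,y)=\Big(\e^{tA_1}x+\int_0^t\e^{(t-r)A_1}B\e^{rA_2}y\,\dd r,\ \e^{tA_2}y\Big).$$
Since $\e^{tA_2}$ is a contraction,
\begin{equation}\label{om}
\omega(S_tv)\le C\omega(v).
\end{equation}
Under {\bf(H3)}, the process $\xi^{(2)}_t=\int_0^t\e^{(t-r)A_2}\sigma_r\,\dd W_r$
has a continuous version in $\HH_2$, by the factorization method
\cite[\S5.3 and \S7.1]{DZ}. Put $\xi_{s,t}=\int_s^tS_{t-r}\sigma_r\,\dd W_r$.
By Fubini's theorem,
$\xi_{0,t}=(\int_0^t\e^{(t-r)A_1}B\xi^{(2)}_r\,\dd r,\ \xi^{(2)}_t)$, and the
equations in Definition \ref{def} amount to
\begin{equation}\label{mild}
Z_t=S_{t-s}Z_s+\int_s^tS_{t-r}b_r(Z_r)\,\dd r+\xi_{s,t},\qquad s\le t .
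\end{equation}
Note that $\xi_{s,t}$ is independent of $\F_s$. Define
$$P^0_{s,t}f(z)=\E f(S_{t-s}z+\xi_{s,t}),\qquad
|v|_h=h^{-3/2}|v_1|+h^{-1/2}|v_2| ,$$
and let $\nabla_v$ denote the derivative in the direction $v$.

\begin{lem}\label{Bis}
For $s<t$ there are real random variables $I_{s,t}(v)$, linear in $v\in\HH$, such
that $\|I_{s,t}(v)\|_2\le C|v|_{t-s}$ and, for every bounded measurable
$f:\HH\to\HH_2$,
$$\nabla_vP^0_{s,t}f(z)=\E\big[f(S_{t-s}z+\xi_{s,t})\,I_{s,t}(v)\big].$$
\end{lem}

\begin{proof}
We steer $v$ to $0$ in time $h=t-s$. Let
$w=v_1+\int_0^h(1-\frac rh)\e^{rA_0}Bv_2\,\dd r$ and
$$p_r=\Big(1-\frac rh\Big)v_2-\frac{6r(h-r)}{h^3}\,B^*(BB^*)^{-1}\e^{-rA_0}w,
\qquad 0\le r\le h .$$
Then
$$p_0=v_2,\qquad p_h=0,\qquad v_1+\int_0^h\e^{rA_0}Bp_r\,\dd r=0,\qquad
|p'_r|\le Ch^{-1/2}|v|_h .$$
The path $r\mapsto S_rv+\int_0^rS_{r-u}\e^{uA_2}p'_u\,\dd u$ has second component
$\e^{rA_2}p_r$. By {\bf(H2)}, its first component at time $h$ is
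$$\e^{hA_1}v_1+\int_0^h\e^{(h-r)A_1}B\e^{rA_2}p_r\,\dd r
=\e^{hA_1}\Big(v_1+\int_0^h\e^{rA_0}Bp_r\,\dd r\Big)=0 .$$
So the path ends at $0$. Therefore
$k_r=-\sigma_r^*(\sigma_r\sigma_r^*)^{-1}\e^{(r-s)A_2}p'_{r-s}$ satisfies
$$\int_s^tS_{t-r}\sigma_rk_r\,\dd r=S_hv,\qquad
\int_s^t|k_r|^2\,\dd r\le C|v|_h^2 .$$
With $I=I_{s,t}(v):=\int_s^t\la k_r,\dd W_r\ra$, Girsanov's theorem gives
$$P^0_{s,t}f(z+\eps v)=\E\Big[f(S_hz+\xi_{s,t})
\exp\big(\eps I-\tfrac12\eps^2\|I\|_2^2\big)\Big].$$
Differentiate at $\eps=0$.
\end{proof}

Set
$$\psi(\eps)=\eps^{3\alpha-2}+\phi(\eps),\qquad
\kappa(h)=\frac{\psi(\sqrt h)}{\sqrt h},\qquad
\Gamma_{s,t}f(z)=\big(\nabla_{b_s(z)}P^0_{s,t}f\big)(z).$$

\begin{lem}\label{grad}
If $0<t-s\le1$ and $\|f\|_\omega\le1$, then
$$\|\Gamma_{s,t}f\|_\omega\le\frac{C}{\sqrt{t-s}},\qquad
|P^0_{s,t}f(z)-P^0_{s,t}f(z')|\le C\kappa(t-s)|z-z'| .$$
\end{lem}

\begin{proof}
Write $h=t-s$ and $F=P^0_{s,t}f$. By \eqref{om} and Lemma \ref{Bis},
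\begin{equation}\label{three}
\begin{gathered}
|F(z+w)-F(z)|\le C\omega(w),\qquad |\nabla_vF(z)|\le C|v|_h,\\
|\nabla_vF(z+w)-\nabla_vF(z)|\le C|v|_h\,\omega(w).
\end{gathered}
\end{equation}
The derivative $\nabla_vF$ is linear in $v$, and $|v|_h=h^{-1/2}|v|$ for
$v\in\HH_2$. So the last two bounds and \eqref{glob} give the first assertion.

Next, if $|v|_h=1$, then by \eqref{three},
$$|\nabla_vF(z)|=\Big|F(z+v)-F(z)
-\int_0^1\{\nabla_vF(z+\eps v)-\nabla_vF(z)\}\,\dd\eps\Big|\le C\omega(v).$$
For $v=(v_1,0)$ with $|v_1|=h^{3/2}$ we have
$\omega(v)/|v|=h^{3(\alpha-1)/2}\le\kappa(h)$. For $v=(0,v_2)$ with
$|v_2|=h^{1/2}$ we have
$\omega(v)/|v|=h^{-1/2}\{h^{\alpha/2}+\phi(\sqrt h)\}\le\kappa(h)$, because
$\alpha\ge3\alpha-2$. By linearity, $|\nabla_vF|\le C\kappa(h)|v|$ for all $v$,
which proves the second assertion.
\end{proof}

\section{Conditional expectations of $f(Z_t)$}

Write $\E_s=\E[\,\cdot\,|\F_s]$. Conditional expectations that depend on a time
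parameter are taken in jointly measurable versions. In this section and the next,
$Z$ and $\tilde Z$ solve \eqref{mild} on $[0,T]$ with the same $W$ and the same
initial point. Their difference
\begin{equation}\label{diff}
D_t:=Z_t-\tilde Z_t=\int_0^tS_{t-s}\{b_s(Z_s)-b_s(\tilde Z_s)\}\,\dd s
\end{equation}
is bounded and continuous.

\begin{lem}\label{Duh}
For $s<t$ and every bounded continuous $f:\HH\to\HH_2$,
$$\E_sf(Z_t)=P^0_{s,t}f(Z_s)+\int_s^t\E_s\big[\Gamma_{r,t}f(Z_r)\big]\,\dd r .$$
\end{lem}

\begin{proof}
Suppose first that $f$ has a bounded continuous derivative. The path
$U_r=Z_t-\int_r^tS_{t-u}b_u(Z_u)\,\dd u$ is absolutely continuous, so the ordinary
chain rule gives
$$f(Z_t)=f(U_s)+\int_s^t\nabla f(U_r)\,S_{t-r}b_r(Z_r)\,\dd r .$$
By \eqref{mild}, $U_r=S_{t-r}Z_r+\xi_{r,t}$, with $\xi_{r,t}$ independent of
$\F_r$. Hence $\E_sf(U_s)=P^0_{s,t}f(Z_s)$, and applying $\E_r$ to the integrand
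gives $\Gamma_{r,t}f(Z_r)$. The formula follows.

In general, let $f_n(z)=\E f(\pi_nz+n^{-1}\gamma_n)$, where $\pi_n$ projects onto
the first $n$ vectors of an orthonormal basis of $\HH$ and $\gamma_n$ is a standard
Gaussian vector in $\pi_n\HH$. Each $f_n$ has a bounded continuous derivative, and
$f_n\to f$ boundedly and pointwise. By Lemma \ref{Bis},
$\Gamma_{r,t}f_n\to\Gamma_{r,t}f$ pointwise, with the bound
$C(t-r)^{-1/2}\sup|f|$. Dominated convergence completes the proof.
\end{proof}

\begin{prp}\label{key}
There is $T_0\in(0,1]$ such that, whenever $0<t-s\le T_0$ and $\|f\|_\omega\le1$,
$$\big\|\E_s[f(Z_t)-f(\tilde Z_t)]\big\|_2\le C\kappa(t-s)\,\|D_s\|_2 .$$
\end{prp}

\begin{proof}
Fix $s$ and $T_0\in(0,1]$. Let $M$ be the least number such that the left side is
at most $M\kappa(t-s)$ for all such $t$ and $f$. Since $\kappa\ge1$ on $(0,1]$, we
have $M\le2$.

Apply Lemma \ref{Duh} to $Z$ and to $\tilde Z$, and subtract. By Lemma \ref{grad}
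and the definition of $M$, used for the test functions $\Gamma_{r,t}f$,
$$\big\|\E_s[f(Z_t)-f(\tilde Z_t)]\big\|_2
\le C\kappa(t-s)\|D_s\|_2+CM\int_s^t\frac{\kappa(r-s)}{\sqrt{t-r}}\,\dd r .$$
As $\psi$ is increasing, the integral is at most
$$\psi(\sqrt{t-s})\int_s^t\frac{\dd r}{\sqrt{(r-s)(t-r)}}
=\pi\sqrt{t-s}\;\kappa(t-s).$$
Thus $M\le C\|D_s\|_2+C\pi\sqrt{T_0}\,M$. Choose $T_0$ with
$C\pi\sqrt{T_0}\le\frac12$.
\end{proof}

\section{Pathwise uniqueness}

\begin{lem}\label{orth}
Let $h>0$ and let $\eta$ be a bounded, measurable, adapted $\HH$-valued process
with $\E_{(s-h)^+}\eta_s=0$ for $0<s\le t$. Then
$$\Big\|\int_0^t\eta_s\,\dd s\Big\|_2^2\le2h\int_0^t\|\eta_s\|_2^2\,\dd s .$$
\end{lem}

\begin{proof}
The left side equals $\int_0^t\int_0^t\E\la\eta_r,\eta_s\ra\,\dd r\,\dd s$. The
integrand vanishes if $|r-s|\ge h$, and is at most
$\frac12(\|\eta_r\|_2^2+\|\eta_s\|_2^2)$ otherwise.
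\end{proof}

\begin{prp}\label{uniq}
Almost surely, $Z=\tilde Z$ on $[0,T]$.
\end{prp}

\begin{proof}
We may assume $T\le T_0$, since the argument can be repeated on consecutive
intervals of length $T_0$. Let $g(t)=\int_0^t\|D_s\|_2^2\,\dd s$. Fix $t$ and put
$$\beta_s=S_{t-s}\{b_s(Z_s)-b_s(\tilde Z_s)\},\qquad
\beta^k_s=\E_{(s-4^{-k})^+}\beta_s,\qquad 0<s\le t,\ k\ge0 .$$
We apply Proposition \ref{key} to a multiple of $b_s$. If $s\le4^{-k}$, it gives
$\beta^k_s=0$, because $D_0=0$. In particular $\beta^0=0$. If $s>4^{-k}$, it gives
$\|\beta^k_s\|_2\le C2^k\psi(2^{-k})\|D_{s-4^{-k}}\|_2$. Hence
\begin{equation}\label{bk}
\int_0^t\|\beta^k_s\|_2^2\,\dd s\le C4^k\psi(2^{-k})^2g(t).
\end{equation}
By \eqref{diff}, for every $n\ge0$,
$$D_t=\sum_{k=1}^n\int_0^t(\beta^k_s-\beta^{k-1}_s)\,\dd s
+\int_0^t(\beta_s-\beta^n_s)\,\dd s .$$
Lemma \ref{orth} applies to the $k$th summand with $h=4^{1-k}$, and
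$\|\beta^k_s-\beta^{k-1}_s\|_2\le\|\beta^k_s\|_2$ because $\beta^{k-1}_s$ is a
conditional expectation of $\beta^k_s$. The lemma also applies to the last term,
whose integrand is bounded, with $h=4^{-n}$. Together with \eqref{bk} this yields
$$\|D_t\|_2\le C\sqrt{g(t)}\sum_{k=1}^n\psi(2^{-k})+C2^{-n}.$$
Since $3\alpha-2>0$ and $\phi$ is increasing, the sum is at most
$CL_\phi(2^{-n})$. We have proved that
\begin{equation}\label{ode}
g'(t)\le CL_\phi(2^{-n})^2g(t)+C4^{-n},\qquad n\ge0 .
\end{equation}

Under Dini's condition $L_\phi$ is bounded. Letting $n\to\infty$ gives $g'\le Cg$,
and so $g=0$.

For general $\phi\in\D$, at each time when $0<g(t)\le1$ choose $n$ with
$4^{-n-1}<g(t)\le4^{-n}$. Then \eqref{ode} gives $g'\le Cg\,L_\phi(\sqrt g)^2$.
The time that $g$ needs to rise from $0$ to a level $a\in(0,1]$ is therefore at
least
$$\frac1C\int_0^a\frac{\dd u}{uL_\phi(\sqrt u)^2}
=\frac2C\int_0^{\sqrt a}\frac{\dd\eps}{\eps L_\phi(\eps)^2}=\infty .$$
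Again $g=0$. As $D$ is continuous, it vanishes identically a.s.
\end{proof}

\section{Proofs of the main theorems}

We use the Yamada--Watanabe theorem \cite{YW} in its form for mild solutions
\cite[Theorem 2]{O}, identifying $W$ with the sequence of its coordinates.
\emph{Fix an initial point. Suppose that \eqref{mild} has a solution on $[0,T]$
on some filtered probability space, and that pathwise uniqueness holds on every
such space. Then all solutions $(Z,W)$ have the same joint law, and every
cylindrical Brownian motion $W$ drives a solution adapted to its augmented
filtration.}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $z_0$ be the initial point.

(a) Assume \eqref{glob}. We show that there is a solution $Z^*$ on $[0,T]$,
adapted to the augmented filtration of $W$, and that any $Z$ which solves the
equation from $z_0$ up to a stopping time $\tau\le T$ agrees with $Z^*$ on
$[0,\tau]$. Given such $Z$ and $\tau$, define for $t\le T$
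\begin{gather*}
\bar Z_t=S_tz_0+\int_0^{t\wedge\tau}S_{t-r}b_r(Z_r)\,\dd r+\xi_{0,t},\\
\bar W_t=W_t-\int_0^t1_{\{r>\tau\}}\,\sigma_r^*(\sigma_r\sigma_r^*)^{-1}
b_r(\bar Z_r)\,\dd r .
\end{gather*}
The last integrand is bounded. By Girsanov's theorem, $\bar W$ is a cylindrical
Brownian motion under a probability equivalent to $\PP$, and $(\bar Z,\bar W)$
solves \eqref{mild} on $[0,T]$. The choice $\tau=0$ gives weak existence.

Proposition \ref{uniq} and the Yamada--Watanabe theorem now provide $Z^*$, with
$Z^*_t=\Phi_t(W_{\cdot\wedge t})$ a.s.\ for a measurable map $\Phi_t$. By
uniqueness of the joint law, also $\bar Z_t=\Phi_t(\bar W_{\cdot\wedge t})$ a.s.
On $\{t\le\tau\}$ we have $\bar Z_t=Z_t$ and
$\bar W_{\cdot\wedge t}=W_{\cdot\wedge t}$, so $Z_t=Z^*_t$ a.s.\ on this event.
The claim follows by continuity.

(b) Assume only \eqref{loc}. For $n>|z_0|$ let
$\chi_n(z)=1\wedge(n+1-|z|)^+$ and $b^{[n]}=\chi_nb$. By \eqref{loc}, $b_t(z)$ is
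bounded for $t,|z|\le n+1$. For $|z|\le|z'|$, write
$$b^{[n]}_t(z)-b^{[n]}_t(z')
=\{\chi_n(z)-\chi_n(z')\}b_t(z)+\chi_n(z')\{b_t(z)-b_t(z')\}.$$
Since $|\chi_n(z)-\chi_n(z')|\le1\wedge|z-z'|$, this shows that $b^{[n]}$ satisfies
\eqref{glob} with $T=n$, $\alpha=\alpha_{n+1}$ and $\phi=\phi_{n+1}$. Let
$Z^{[n]}$ be the corresponding solution from (a). For a process $Z$, put
$\tau_n(Z)=n\wedge\inf\{t:|Z_t|\ge n\}$, and let $\tau_n=\tau_n(Z^{[n]})$. By (a),
\begin{equation}\label{cons}
\text{if $Z$ solves \eqref{eq} from $z_0$ up to $\tau_n(Z)$, then
$\tau_n(Z)=\tau_n$ and $Z=Z^{[n]}$ on $[0,\tau_n]$.}
\end{equation}
Taking $Z=Z^{[n+1]}$, we see that $\tau_n<\tau_{n+1}$ and that the $Z^{[n]}$ fit
together into a solution $Z$ on $[0,\zeta)$, where $\zeta=\lim_n\tau_n$. If
$\zeta<\infty$, then $|Z_{\tau_n}|=n$ for large $n$. So $\zeta$ is the life time.
Any other solution $\tilde Z$ with life time $\tilde\zeta$ satisfies
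$\tau_n(\tilde Z)<\tilde\zeta$ and $\tau_n(\tilde Z)\uparrow\tilde\zeta$. By
\eqref{cons} it coincides with $Z$. This proves (1).

(c) Assume \eqref{gr}. Fix $T$ and argue pathwise on $[0,T\wedge\zeta)$. The
process $V=Y-\xi^{(2)}$ satisfies
$V_t=\e^{tA_2}Y_0+\int_0^t\e^{(t-s)A_2}b_s(Z_s)\,\dd s$. Apply the chain rule to
$|\lambda(\lambda-A_2)^{-1}V_t|^2$, use $\la A_2y,y\ra\le0$, and let
$\lambda\to\infty$. This gives
$$|V_t|^2\le|Y_0|^2+2\int_0^t\la b_s(X_s,V_s+\xi^{(2)}_s),V_s\ra\,\dd s .$$
Let $m(t)=1+\sup_{s\le t}|V_s|^2$. Since $\xi^{(2)}$ is bounded on $[0,T]$, the
equation for $X$ gives $|X_t|^2+|V_t|^2\le c\,m(t)$ for a finite random constant
$c$. By \eqref{gr}, with another such constant $c'$,
$$m(t)\le c'+2\int_0^t\ell_T(c\,m(s))\,\dd s=:N(t).$$
Then $N'\le2\ell_T(cN)$ a.e., so $\int_{c'}^{N(t)}\dd u/\ell_T(cu)\le2T$. As
$\int_1^\infty\dd u/\ell_T(u)=\infty$, the function $N$ is bounded. Hence $Z$ is
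bounded on $[0,T\wedge\zeta)$, and $\zeta>T$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Condition {\bf(H2)} holds with $A_0=-A_1$, and {\bf(H3)} is trivial. So (1) is a
case of Theorem \ref{T1}(1).

For (2), fix $T$. Averaging $\ell_T(u)+1+u$ over $[u,u+1]$ with a smooth weight
gives a smooth increasing function $\rho$ with
$$\ell_T(u)+1+u\le\rho(u)\le\ell_T(u+1)+2+u .$$
The concave function $G(u)=\int_0^u\dd r/\rho(r)$ is unbounded. This is clear if
$\ell_T(u)\ge u$ for all large $u$. Otherwise there are arbitrarily large $u$ with
$\ell_T(u)<u$, and for these
$$G(u-1)-G(u/2)\ge\frac{u/2-1}{2u+1}\longrightarrow\frac14 .$$
On $[0,T]$ the drift of $|Z_t|^2$ is at most $C\rho(|Z_t|^2)$. By It\^o's formula
and concavity,
$$\E\,G(|Z_{T\wedge\tau_n}|^2)\le G(|z_0|^2)+CT .$$
For $n>T\vee|z_0|$ the left side is at least $G(n^2)\PP(\zeta\le T)$. Letting
$n\to\infty$ gives $\PP(\zeta\le T)=0$.
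\end{proof}

\end{document}
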